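# Uniform stability of nondegenerate bright solitons and their collisions in N-coupled nonlinear Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondegenerate vector solitons carry different wave numbers in different modes, which gives them multi-hump profiles and several types of collisions. We show that these exact solutions also describe all nearby fields of finite energy. For the Manakov system with any number $N$ of components, a field that starts within $L^2$ distance $\varepsilon$ of a soliton with at most $n$ wave numbers stays within $C(n)\varepsilon$ of one exact soliton solution at all propagation distances. The constant depends on $n$ alone. The wave numbers may coincide or have very different sizes, and $\varepsilon$ need not be small. Below an explicit threshold the constant is $O(n^{3/2})$. The previous orbital stability theorem for vector multi-solitons required two components, distinct wave numbers and perturbations in $H^n$. Uniformity over all wave numbers appears to be new even for the scalar equation. We then show that nondegenerate solitons and their collisions persist over distances of order $1/\varepsilon$, and that generic perturbations eventually split them into single-hump solitons.

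## 1. Introduction

An optical soliton arises when the Kerr effect compensates dispersion. A real input pulse never has exactly the soliton profile, so an exact solution is useful only if nearby pulses behave in a similar way. For a single mode the model is the nonlinear Schrödinger (NLS) equation, solved by Zakharov and Shabat [1]. For several modes it is the coupled NLS (CNLS) system of Manakov [2], whose solitons can redistribute energy among the modes when they collide [3].

Stalin, Ramakrishnan and Lakshmanan [4] reviewed the nondegenerate solitons, in which each mode has its own wave number. They gave the fundamental soliton of the $N$-CNLS system and analysed the collision of two such solitons for $N=2$. Closely related solutions had been studied as partially coherent solitons and multisoliton complexes [5]. Guo, Luo and Wei [6] have since classified the stationary profiles for every $N$.

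The stability of these solutions has been taken up only recently. For $N=2$, Ling, Pelinovsky and Su [7] proved the stability of nondegenerate solitons and breathers. Ling and Su [8] extended this to solitons with $n$ distinct wave numbers, again for $N=2$, using a Lyapunov functional that requires perturbations in $H^n$. Huang, Ling and Su [9] obtained asymptotic stability for data in a weighted Sobolev space.

More is known for $N=1$. Mizumachi and Pelinovsky [10] proved $L^2$ stability of one soliton through the Bäcklund transformation, and Contreras and Pelinovsky [11] treated multi-solitons with weighted data. Koch and Tataru [12] proved that a small $H^s$ perturbation of a multi-soliton, $s>-1/2$, stays within $O(\varepsilon)$ of an exact one. They allow repeated wave numbers, and their constants are uniform when the wave numbers lie in a compact subset of the half-plane.

In this paper we prove an $L^2$ estimate for every $N$, with no compactness or smallness assumption. The strategy of removing and restoring solitons comes from [10–12], and the Darboux factors are the classical ones [1]. Uniformity is obtained from a contour formula for the difference between a field and its soliton part, together with a contour whose hyperbolic length is at most $2\pi n$.

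Section 2 introduces the model and Section 3 states the results. Section 4 constructs the solitons and Section 5 proves their stability. Section 6 treats nondegenerate solitons and their collisions, and Section 7 treats two related systems. Section 8 gives a summary.

## 2. The N-CNLS system and its bright solitons

We consider
$$
iq_z+q_{tt}+2|q|^2q=0,\qquad q(z,t)\in\mathbb C^N. \tag{1}
$$
Here $|\cdot|$ is the Euclidean or operator norm, $\|\cdot\|_p$ is the $L^p$ norm in $t$, and $\|\cdot\|=\|\cdot\|_2$. Equation (1) is globally well posed in $L^2$. Its flow is continuous, conserves the energy $\|q\|^2$ and preserves $H^s$ regularity. The standard scalar proof [13] applies without change.

Take distinct wave numbers $k_1,\dots,k_n$ with $\kappa_j=\operatorname{Re}k_j>0$, and an $N\times n$ matrix $\alpha$ with nonzero columns $\alpha_j$. The Gram determinant solutions of [4] have the form
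$$
S=\alpha(I+AB)^{-1}(e^{\eta_1},\dots,e^{\eta_n})^T,\qquad
A_{ij}=\frac{e^{\eta_i+\bar\eta_j}}{k_i+\bar k_j},\qquad
B_{ij}=\frac{\alpha_i^\dagger\alpha_j}{\bar k_i+k_j}, \tag{2}
$$
where $\eta_j=k_jt+ik_j^2z$. The velocities are $v_j=2\operatorname{Im}k_j$. The case $n=1$ is the degenerate single-hump soliton. The nondegenerate fundamental soliton has $n=N$ and diagonal $\alpha$. The nondegenerate two-soliton solution of [4] has $N=2$ and $n=4$.

Write $\mathbb C^{1+N}=\mathbb Ce_0\oplus\mathbb C^N$, label matrix blocks by $0,1$, and let $\Pi$ be the projection onto $\mathbb C^N$. Equation (1) is the compatibility condition of
$$
\psi_t=(k\Pi+Q)\psi,\qquad Q=Q[q]=\begin{pmatrix}0&-q^\dagger\\ q&0\end{pmatrix}, \tag{3}
$$
and
$$
\psi_z=V\psi,\qquad V=ik(k\Pi+Q)+i\begin{pmatrix}-|q|^2&q_t^\dagger\\ q_t&qq^\dagger\end{pmatrix}.
$$
For $\kappa=\operatorname{Re}k>0$, let $\phi$ be the solution of (3) that tends to $e_0$ as $t\to+\infty$. It tends to $a(k)e_0$ as $t\to-\infty$, with $a$ analytic (Section 4.1). The zeros of $a$, counted with multiplicity, are the *wave numbers of $q$*.

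## 3. Statement of the problem

We want to know whether a field that starts near a soliton remains near one exact solution, and how the error depends on the soliton. Define the residual energy
$$
R_n(q)=\|q\|^2-2\sum_j\kappa_j .
$$
The sum runs over the $n$ wave numbers with the largest real parts, or over all of them if there are fewer. Section 4 shows that $R_n$ is well defined, nonnegative and conserved. It also shows that $\mathcal M_n=\{q:R_n(q)=0\}$ consists of zero, the profiles (2) with at most $n$ wave numbers, and their counterparts with repeated wave numbers. We call all of these *solitons*.

**Theorem 1.**

(a) *For each $n$ there is a constant $C_n$ with the following property. For every $N$ and every $L^2$ solution $q$ of (1), there is a solution $S'$ of (1), lying in $\mathcal M_n$, such that*
$$
\sup_{z\in\mathbb R}\|q(z)-S'(z)\|\le C_n\sqrt{R_n(q)}\le C_n^2\operatorname{dist}\big(q(0),\mathcal M_n\big).
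$$

(b) *There are absolute constants $C,\delta'>0$ with the following property. Let $S$ be a soliton with $n\ge1$ wave numbers, and put $\kappa_*=\min\kappa_j$ and $\varepsilon=\|q(0)-S\|$. If $\varepsilon^2\le\delta'\kappa_*/n^3$, there is a soliton solution $S'$ with $n$ wave numbers such that*
$$
\sup_{z\in\mathbb R}\|q(z)-S'(z)\|\le Cn^{3/2}\varepsilon .
$$

The first power of the distance in (a) is optimal, as one sees at $z=0$. For the solutions (2) we obtain more detail.

**Theorem 2.** *Let $S$ be given by (2) and let $\varepsilon=\|q(0)-S(0)\|$ be sufficiently small. The following statements hold with constants depending on $S$.*

(a) *The solution $S'$ of Theorem 1(b) has the form (2), with $|k_j'-k_j|+|\alpha_j'-\alpha_j|\le C\varepsilon$.*

(b) *Let $\mathcal O$ be the family (2) with the original wave numbers and arbitrary nonzero $\alpha_j$. Then $\sup_z\operatorname{dist}(q(z),\mathcal O)\le C\varepsilon$. Also, for each integer $s\ge1$, $\sup_z\operatorname{dist}_{H^s}(q(z),\mathcal O)\to0$ as $q(0)\to S(0)$ in $H^s$.*

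(c) *For all $z$, $\|q(z)-S(z)\|\le C\varepsilon(1+|z|)$.*

(d) *For $q(0)$ in an open dense subset of an $L^2$ ball about $S(0)$, there are degenerate single-hump solitons $s_1^\pm,\dots,s_n^\pm$ with distinct velocities such that*
$$
\limsup_{z\to\pm\infty}\Big\|q(z)-\sum_js_j^\pm(z)\Big\|\le C\varepsilon .
$$

The orbital stability of CNLS solitons in [8] is the case $N=2$, $s=n$ of part (b).

## 4. Construction of solitons from fields of finite energy

In Sections 4 and 5, $C$ and $\delta$ denote positive absolute constants. In particular they are independent of $N$ and $n$. We write $X^d$ and $X^o$ for the block diagonal and off-diagonal parts of a matrix $X$. Since $|X^o|=|[\Pi,X]|$,
$$
\|(XY)^o\|\le\|X^o\|\,\|Y\|_\infty+\|X\|_\infty\|Y^o\|,\qquad
\|(X^{-1})^o\|\le\|X^{-1}\|_\infty^2\|X^o\| . \tag{4}
$$

### 4.1. Jost solutions

We begin with the equation
$$
m_t=k[\Pi,m]+Xm,\qquad \theta:=\|X^d\|_1+\kappa^{-1/2}\|X^o\|\le\theta_0, \tag{5}
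$$
where $\theta_0$ is a small absolute constant. We solve it in the form
$$
\begin{aligned}
m_{00}&=1-\int_t^\infty(Xm)_{00}\,ds,& m_{01}&=\int_{-\infty}^te^{-k(t-s)}(Xm)_{01}\,ds,\\
m_{10}&=-\int_t^\infty e^{k(t-s)}(Xm)_{10}\,ds,& m_{11}&=I+\int_{-\infty}^t(Xm)_{11}\,ds .
\end{aligned}
$$
We have $(Xm)^d=X^dm^d+X^om^o$ and $(Xm)^o=X^dm^o+X^om^d$. The exponential kernels have $L^1$, $L^2$ and $L^\infty$ norms $\kappa^{-1}$, $(2\kappa)^{-1/2}$ and $1$. By the Hölder and Young inequalities, the integral operator has norm at most $C\theta$ with respect to $\|m\|_\infty+\kappa^{1/2}\|m^o\|$. The Neumann series gives a solution, analytic in $k$ and $X$, with
$$
\|m-I\|_\infty+\kappa^{1/2}\|m^o\|\le C\theta\le\tfrac12 . \tag{6}
$$
The limits $m(\pm\infty)$ exist and are block diagonal, with $m_{00}(+\infty)=1$ and $m_{11}(-\infty)=I$.

Now let $q\in L^2$ and $\sigma>0$. For $\kappa>\sigma$, condition (5) holds for $Q$ restricted to a sufficiently distant half-line. Multiply the resulting $m$ on the right by the inverse of its limit at the end of that half-line, and continue it using the differential equation for $Q$. This gives fundamental matrices of (3),
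$$
F_\pm=m_\pm e^{k\Pi t},\qquad m_\pm\to I\quad(t\to\pm\infty),\qquad \det F_\pm=e^{Nkt}.
$$

The first column $\phi$ of $F_+$ is the only solution tending to $e_0$ at $+\infty$. The last $N$ columns $\Psi$ of $F_-$ form the only solution with $e^{-kt}\Psi\to\binom0I$ at $-\infty$. Thus $\Phi=(\phi,\Psi)$ is independent of the choices made. It is analytic in $\kappa>0$ and real analytic in $q\in L^2$. For suitable $\gamma(k)$ and $Z(k)$,
$$
\Phi=F_-\begin{pmatrix}a&0\\ \gamma&I\end{pmatrix}=F_+\begin{pmatrix}1&*\\0&Z\end{pmatrix},\qquad a=\det Z=e^{-Nkt}\det\Phi . \tag{7}
$$
If $\|q\|\le\theta_0\kappa^{1/2}$, then $\Phi=me^{k\Pi t}$, where $m$ solves (5) with $X=Q$. In particular $a\ne0$ for large $\kappa$.

Suppose that $p(k)=\prod_{j=1}^n(k-k_j)$ divides $a$, with all $\kappa_j>0$. For an entire $\mathbb C^N$-valued function $c$, we say that $q$ *has the data* $(p,c)$ if
$$
p^{-1}\,\Phi\binom1c\quad\text{is analytic for }\kappa>0 . \tag{8}
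$$
By (7), with $\sigma<\min\kappa_j$, this means that $c\equiv-\gamma$ modulo $p$. So a polynomial $c$ always exists, and it suffices to check (8) at one value of $t$. Also $c(k_j)\ne0$, because $\phi\ne0$.

### 4.2. Propagation of the data

Let $q$ first be an $H^3$ solution of (1). By compatibility, $\Phi_z-V\Phi+ik^2\Phi\Pi$ solves (3). Its first column tends to zero at $+\infty$, and its other columns are $o(e^{\kappa t})$ at $-\infty$. It therefore vanishes. At $t=0$ we obtain
$$
\Phi(z)\,e^{ik^2\Pi z}=U(z,k)\,\Phi(0),\qquad \det U=e^{iNk^2z}, \tag{9}
$$
where $U$ solves $U_z=VU$ with $U(0,k)=I$ and is analytic in $k$.

Approximate an $L^2$ solution by $H^3$ solutions. By (9), the matrices $U$ converge uniformly on every circle in $\kappa>0$ that avoids the wave numbers of $q(0)$. By the maximum principle they also converge inside these circles. Hence (9) holds for $L^2$ solutions, with $U$ analytic for $\kappa>0$. It follows that $a$ is conserved and that the data evolve as
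$$
(p,c)\longmapsto(p,e^{ik^2z}c). \tag{10}
$$

### 4.3. Removal and addition of wave numbers

Let $y\ne0$ solve (3) at $k=\lambda$, where $\rho=2\operatorname{Re}\lambda\ne0$. The projection $P=yy^\dagger/|y|^2$ satisfies
$$
P_t=\lambda\Pi P+\bar\lambda P\Pi-\rho P\Pi P+[Q,P].
$$
Put
$$
T=I-\frac{\rho P}{k+\bar\lambda},\qquad \tilde q=q+\rho P_{10}.
$$
Comparing the constant terms and the residues at $k=-\bar\lambda$ gives $T_t=(k\Pi+Q[\tilde q])T-T(k\Pi+Q)$. The $00$ entry of the equation for $P$ gives $|\tilde q|^2=|q|^2-\rho\,\partial_tP_{00}$.

Call $y$ *regular* if $P_{00}\to1$ at $-\infty$ and $P_{00}\to0$ at $+\infty$. In that case $T$ preserves the normalizations of $\phi$ and $\Psi$, so that
$$
\|\tilde q\|^2=\|q\|^2+\rho,\qquad \tilde\Phi=T\Phi,\qquad \tilde a=\frac{k-\lambda}{k+\bar\lambda}\,a . \tag{11}
$$
Below we write $b_j=(k-k_j)/(k+\bar k_j)$ and $b=\prod_jb_j$.

*Removal.* Suppose $a(k_1)=0$, and put $y^\dagger=e_0^\dagger F_-(t,k_1)^{-1}$. Then $y$ solves (3) at $\lambda=-\bar k_1$ and tends to $e_0$ at $-\infty$. The constant row $y^\dagger F_+$ has first entry $a(k_1)=0$. Hence $y^\dagger=e^{-k_1t}(0,\xi^\dagger)m_+^{-1}$ with $\xi\ne0$, and $y$ is regular. By (11), $\tilde a=a/b_1$.

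If $p$ divides $a$, we repeat this step $n$ times and reach a field $r$ with
$$
\|r\|^2=\|q\|^2-2\sum_j\kappa_j,\qquad \Phi_q=D\Phi_r,\qquad q=r+(D_1)_{10}. \tag{12}
$$
Here
$$
D=\prod_{j=1}^n(I-P_j+b_jP_j)=I-\frac{D_1}{k}+O(k^{-2}), \tag{13}
$$
and the $P_j(t)$ are orthogonal projections of rank one. Any such product satisfies
$$
\det D=b,\qquad D(k)^{-1}=D(-\bar k)^\dagger,\qquad |D|\le1,\quad |D^{-1}|\le|b|^{-1}\quad(\kappa>0). \tag{14}
$$
Equation (12) shows that the real parts of the wave numbers sum to at most $\|q\|^2/2$. So $R_n$ is well defined and nonnegative. For a soliton $S$ we have $r=0$ and $a=b$. We denote its product (13) by $E$, so that $\Phi_S=Ee^{k\Pi t}$ and $S=(E_1)_{10}$.

*Addition.* Every pair $(p,c)$ with $c(k_j)\neq0$ for all $j$ is the data of a soliton with $a=b$. We prove this by induction on the degree, starting from $S=0$ and $p=1$. Suppose $S$ has been constructed for $(p,c)$. Let $\operatorname{Re}\lambda>0$ and $c(\lambda)\ne0$, where $\lambda$ may already be a root of $p$. Let $y$ be the value of (8) at $k=\lambda$.

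By (7), the first coordinate of $y$ in the basis $F_-$ is $(b/p)(\lambda)\ne0$. Its last $N$ coordinates in the basis $F_+$ are $(Zc/p)(\lambda)$. These do not all vanish, because $\operatorname{adj}(Z)\,Zc/p=(b/p)c$. Hence $y$ is regular. Since $T(\lambda)y=0$, the new field has the data $((k-\lambda)p,c)$. By (11) it is again a soliton.

For distinct wave numbers, Appendix A identifies this soliton with (2), where $\alpha_j=c_j/b'(k_j)$ and $c_j=c(k_j)$.

## 5. Uniform stability of vector solitons in the N-CNLS system

### 5.1. A contour around the wave numbers

We first construct an open set $\Omega$ containing $k_1,\dots,k_n$, with compact closure in $\kappa>0$ and smooth boundary $\Gamma$, such that
$$
|b|\ge e^{-2}\ \text{ on }\Gamma,\qquad \int_\Gamma\frac{|dk|}{\kappa}\le2\pi n,\qquad \kappa\ge\frac{\kappa_*}{4n}\ \text{ on }\overline\Omega . \tag{15}
$$

Let $g=-\log|b|$ and $\Omega_s=\{g>s\}$ for $s>0$. These sets have compact closure in the half-plane, and $g$ has finitely many critical values. Put
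$$
\mathcal A(s)=\iint_{\Omega_s}\frac{d^2k}{\kappa^2},\qquad \mathcal L(s)=\int_{\partial\Omega_s}\frac{|dk|}{\kappa}.
$$
The divergence theorem for the vector field $(-1/\kappa,0)$ gives $\mathcal A\le\mathcal L$. At a regular value, the argument principle gives $\int_{\partial\Omega_s}|\nabla g|\,|dk|=2\pi n$. The Cauchy–Schwarz inequality and the coarea formula then give
$$
\mathcal A^2\le\mathcal L^2\le2\pi n\int_{\partial\Omega_s}\frac{|dk|}{\kappa^2|\nabla g|}=-2\pi n\,\mathcal A' .
$$
Thus $(1/\mathcal A)'\ge1/(2\pi n)$, and so $\mathcal A(1)\le2\pi n$. Consequently $\int_1^2\mathcal L^2\,ds\le(2\pi n)^2$. We choose a regular value $s\in(1,2)$ with $\mathcal L(s)\le2\pi n$ and set $\Omega=\Omega_s$.

At each point of $\overline\Omega$ some $j$ satisfies $|b_j|^{-2}\ge e^{2/n}\ge1+2/n$. Since $|b_j|^{-2}=1+4\kappa\kappa_j/|k-k_j|^2$, this gives $(\kappa-\kappa_j)^2\le2n\kappa\kappa_j$. Hence $\kappa_j\le(2n+2)\kappa\le4n\kappa$, which completes (15).

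### 5.2. Off-diagonal parts of bounded solutions

Suppose that $M_t=k[\Pi,M]+QM$ and $\|M^{\pm1}\|_\infty\le M_0$. We show that, whatever the size of $q$,
$$
\|M^o\|\le3M_0^3\,\kappa^{-1/2}. \tag{16}
$$
Let $x=Me_0$ and $\tilde x=e_0^\dagger M^{-1}$, and let $x_1,\tilde x_1$ be their $\mathbb C^N$ parts. They satisfy $x_t=(k\Pi+Q)x$ and $\tilde x_t=-\tilde x(k\Pi+Q)$. Since $Q^\dagger=-Q$,
$$
\partial_t|x|^2=2\kappa|x_1|^2,\qquad \partial_t|\tilde x|^2=-2\kappa|\tilde x_1|^2 .
$$
Hence $\|x_1\|$ and $\|\tilde x_1\|$ are at most $M_0(2\kappa)^{-1/2}$. Using $\tilde xx=1$ and estimating the four blocks separately, we find
$$
|x\tilde x-e_0e_0^\dagger|\le2M_0(|x_1|+|\tilde x_1|).
$$
The identity $[\Pi,M]=(x\tilde x-e_0e_0^\dagger)M$ now gives (16).

### 5.3. Distance between a field and its soliton part

Let $q$ have the data $(p,c)$ with $\deg p=n$, and put $R=\|q\|^2-2\sum\kappa_j$. Let $S$ be a soliton with the same data and with $a=b$. We show that, for $\delta$ small,
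$$
R\le\delta\kappa_*/n\quad\Longrightarrow\quad\|q-S\|\le Cn\sqrt R . \tag{17}
$$

The field $r$ in (12) has norm $\sqrt R$. So (5) applies to $X=Q[r]$ throughout the half-plane $\kappa>\kappa_*/(8n)$, which contains $\overline\Omega$. There $\Phi_q=Dme^{k\Pi t}$, and (4) and (6) give
$$
\|m^{\pm1}-I\|_\infty\le C\sqrt{R/\kappa},\qquad \|(m^{\pm1})^o\|\le C\sqrt R/\kappa . \tag{18}
$$

For both $q$ and $S$, the matrix
$$
\hat\Phi=\Phi\begin{pmatrix}1/p&0\\ c/p&I\end{pmatrix}
$$
is analytic by (8). The two determinants are $e^{Nkt}(b/p)\det m$ and $e^{Nkt}b/p$, and neither vanishes. Therefore
$$
H=DmE^{-1}=\hat\Phi_q\hat\Phi_S^{-1}
$$
and $H^{-1}$ are analytic in this half-plane.

The rational matrix $W=DE^{-1}$ has poles only at the points $k_j$ and $-\bar k_j$. Its expansion at infinity shows that its residues sum to $E_1-D_1$. By (14), $W(k)=[W^{-1}(-\bar k)]^\dagger$. So the residue of $W$ at $-\bar k_j$ is minus the adjoint of the residue of $W^{-1}$ at $k_j$. The integrals of $H^{\pm1}$ over $\Gamma$ vanish, and subtracting them gives the exact formula
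$$
E_1-D_1=\frac1{2\pi i}\oint_\Gamma D(I-m)E^{-1}\,dk-\left(\frac1{2\pi i}\oint_\Gamma E(I-m^{-1})D^{-1}\,dk\right)^{\!\dagger}. \tag{19}
$$

On $\Gamma$, the matrices $D^{\pm1}$, $E^{\pm1}$ and $m^{\pm1}$ are bounded by absolute constants, by (6), (14) and (15). Estimate (16) applies to $E$ and to $Dm$. With (4) and (18), it shows that the off-diagonal parts of $D^{\pm1}$ and $E^{\pm1}$ have $L^2$ norm at most $C\kappa^{-1/2}$.

By (4) and (18) again, the off-diagonal part of each integrand in (19) has $L^2$ norm at most $C\sqrt R/\kappa$. Since $q-r-S=(D_1-E_1)_{10}$, Minkowski's inequality and (15) give
$$
\|q-r-S\|\le C\sqrt R\int_\Gamma\frac{|dk|}\kappa\le Cn\sqrt R .
$$
This proves (17). The case $R=0$ shows that a soliton is determined by its data.

Now let $q$ and $S$ both evolve by (1). By (10) they have the same data at every $z$, while $R$ and $\kappa_*$ are constant. Thus **(17) holds at every $z$ with one and the same soliton solution.**

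### 5.4. Residual energy of a perturbed soliton

Let $S$ be a soliton with $n$ wave numbers, and let $q=S+w$ with $\|w\|=\varepsilon$ and $0<\varepsilon^2\le\delta\kappa_*/n$. We show that $q$ has exactly $n$ wave numbers $k_j'$ in $\Omega$, and that
$$
\|q\|^2-2\sum_j\kappa_j'\le Cn\varepsilon^2 . \tag{20}
$$

For $k\in\Gamma$ put $X=E^{-1}Q[w]E$. Then $\|X^o\|\le C\varepsilon$. Because $Q[w]$ is off-diagonal,
$$
X^d=(E^{-1})^oQ[w]E^d+(E^{-1})^dQ[w]E^o ,
$$
and (4) and (16) give $\|X^d\|_1\le C\varepsilon\kappa^{-1/2}$. So (5) applies to $\zeta X$ for all complex $\zeta$ with $|\zeta|\le\kappa^{1/2}/(C\varepsilon)$. By (15), this radius is at least $2$ when $\delta$ is small.

Let $m_\zeta$ be the solution and put $h_\zeta(k)=(m_\zeta)_{00}(-\infty)$. Then $h_0=1$ and $|h_\zeta-1|\le\frac12$. Cauchy's estimate in $\zeta$ gives
$$
\log h_\zeta(k)=\zeta\ell(k)+O(|\zeta|^2\varepsilon^2/\kappa),\qquad|\zeta|\le1, \tag{21}
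$$
with $\ell$ independent of $\zeta$.

For real $\zeta\in[-1,1]$, the column $Em_\zeta e_0$ solves (3) for the field $S+\zeta w$. It tends to $e_0$ at $+\infty$ and to $bh_\zeta e_0$ at $-\infty$. Thus this field has $a=bh_\zeta$ on $\Gamma$. By Rouché's theorem it has exactly $n$ wave numbers $k_j(\zeta)$ in $\Omega$. The residue theorem and an integration by parts give
$$
\sum_jk_j(\zeta)-\sum_jk_j=-\frac1{2\pi i}\oint_\Gamma\log h_\zeta\,dk .
$$
Using (15), (21) and $\|S\|^2=2\sum\kappa_j$, we obtain
$$
\|S+\zeta w\|^2-2\sum_j\operatorname{Re}k_j(\zeta)=\omega\zeta+O(n\varepsilon^2\zeta^2)
$$
for a real number $\omega$. By (12), the left side is nonnegative for both signs of $\zeta$. Hence $\omega=0$, and $\zeta=1$ gives (20).

### 5.5. Proof of Theorem 1

Fix $\delta$ so that (17) and (20) both hold. Under the hypothesis of part (b), Section 5.4 provides $n$ wave numbers of $q(0)$ with $\kappa_*'\ge\kappa_*/(4n)$ and
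$$
R\le Cn\varepsilon^2\le4C\delta'\kappa_*'/n .
$$
For $\delta'$ small, (17) applies at every $z$ and gives the bound $Cn^{3/2}\varepsilon$.

For part (a) we prove two statements by induction on $n$, with constants depending only on $n$:

- (I$_n$) Every solution $q$ admits a solution $S'$ in $\mathcal M_n$ with $\sup_z\|q-S'\|\le K_n\sqrt{R_n(q)}$.
- (II$_n$) $\sqrt{R_n(q)}\le L_n\|q-S\|$ for every $q\in L^2$ and every $S\in\mathcal M_n$.

For $n=0$ we have $\mathcal M_0=\{0\}$, and both hold with constant $1$.

Consider (I$_n$). If $q$ has fewer than $n$ wave numbers, then $R_n=R_{n-1}$ and (I$_{n-1}$) applies. Otherwise let $\kappa_*$ be the $n$th largest real part. If $R_n\le\delta\kappa_*/n$, we use (17). If not, then
$$
R_{n-1}=R_n+2\kappa_*\le(1+2n/\delta)R_n ,
$$
and (I$_{n-1}$) again gives the result.

Consider (II$_n$), and put $\varepsilon=\|q-S\|$. Since $R_n\le R_{n-1}$, we may assume that $S$ has exactly $n$ wave numbers. If $\varepsilon^2\le\delta\kappa_*/n$, we use (20). If not, then $R_{n-1}(S)=2\kappa_*\le2n\varepsilon^2/\delta$. Applying (I$_{n-1}$) to $S$ gives $S''\in\mathcal M_{n-1}$ with
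$$
\|q-S''\|\le\big(1+K_{n-1}\sqrt{2n/\delta}\big)\varepsilon ,
$$
and (II$_{n-1}$) finishes the step. Taking $C_n=\max(K_n,L_n)$ proves the theorem. ∎

## 6. Nondegenerate solitons and their collisions under perturbation

We now prove Theorem 2. In this section the constants may depend on the solution $S$ of the form (2).

### 6.1. Persistence of the profiles

The zeros $k_j$ of $a=b$ are simple. By the implicit function theorem, the $k_j'$ are real analytic functions of $q(0)$ on a ball about $S(0)$. So are the $c_j'$, because they solve $\phi+\Psi c_j'=0$ at $k_j'$ and $\Psi$ has rank $N$. With Appendix A, this proves part (a).

Next write
$$
c_je^{\eta_j}=u_jw_j,\qquad w_j=e^{k_j(t-t_j)},\qquad t_j=v_jz-\kappa_j^{-1}\log|c_j| . \tag{22}
$$
Here $u_j$ is $c_j/|c_j|$ times a phase factor whose argument is affine in $z$. Formula (A1) depends only on the lines spanned by the vectors $y_j=(1,u_jw_j)$. Therefore $S=\mathcal F(k,u,w)$, where $\mathcal F$ is smooth for distinct $k_j$, unit vectors $u_j$, and points $w_j$ of the Riemann sphere.

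If every $w_j$ is $0$ or $\infty$, then (A1) is block diagonal and $\mathcal F=0$. Moreover $w_j(t)$ lies within $O(e^{-\kappa_j|t-t_j|})$ of $\{0,\infty\}$. By the chain rule, $S$, its $t$-derivatives, and its first derivatives in $k_j,u_j,t_j$ are all
$$
O\Big(\sum_j(1+|t-t_j|)\,e^{-\kappa_j|t-t_j|}\Big).
$$
This holds uniformly in the $u_j$ and $t_j$, for wave numbers near the given ones. Hence these solitons are uniformly bounded in every $H^s$, and they are uniformly Lipschitz in $L^2$ as functions of $(k_j,u_j,t_j)$.

By part (a) and (22), the parameters of $S(z)$ and $S'(z)$ differ by $O(\varepsilon(1+|z|))$. Together with Theorem 1(b), this proves (c). Replacing $k_j'$ by $k_j$ in $S'(z)$, while keeping $u_j'$ and $t_j'$, gives $\tilde S(z)\in\mathcal O$ with $\|S'(z)-\tilde S(z)\|\le C\varepsilon$. This proves the $L^2$ statement in (b).

For the $H^s$ statement we use the standard conserved quantities $\mathcal H_s=\|\partial_t^sq\|^2+\int\mathcal P_s\,dt$ of (1) [14]. Here $\mathcal P_s$ is a polynomial in $q,\bar q$ and their derivatives of order below $s$. Each monomial has degree $d\ge4$ and contains $2s+2-d$ derivatives in total. By the Gagliardo–Nirenberg inequality, $\mathcal H_s$ and $\|q\|$ bound $\|q(z)\|_{H^s}$ uniformly in $z$. By interpolation, $\int\mathcal P_s$ is uniformly $L^2$-continuous on bounded subsets of $H^s$. Thus, uniformly in $z$,
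$$
\begin{aligned}
\|\partial_t^s(q-S')\|^2&=\|\partial_t^sq\|^2-\|\partial_t^sS'\|^2-2\operatorname{Re}\langle q-S',(-\partial_t^2)^sS'\rangle\\
&=\mathcal H_s(q)-\mathcal H_s(S')+o(1).
\end{aligned}
$$
By interpolation, $S'(0)\to S(0)$ in $H^s$, so the conserved difference tends to zero. Interpolation also gives $\sup_z\|S'-\tilde S\|_{H^s}\to0$. This completes (b).

### 6.2. Asymptotic analysis

The asymptotic splitting of exact Manakov solitons is classical [2,5,14]. We derive the form needed here, which allows several wave numbers to share a velocity.

Group the wave numbers by their velocity $v$. For large $\pm z$, cut the $t$-axis at the midpoints between consecutive positions $vz$, and consider the interval containing one of them. For $i$ outside its group, replace $w_i$ by $0$ if $t_i$ lies to the right, and by $\infty$ if $t_i$ lies to the left. This changes $\mathcal F$ by $O(e^{-\nu|z|})$ in $L^2$ of the interval, for some $\nu>0$.

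Let $\beta^\pm$ be the product of the $b_i$ on the right. Let $\Theta^\pm$ be an $N\times N$ product of the form (13) over the indices on the left, with $\Theta^\pm(k_i)c_i=0$. It is built one factor at a time. Let $S_v^\pm$ be the soliton with the wave numbers of the group and the vectors
$$
c_j^\pm=\Theta^\pm(k_j)\,c_j/\beta^\pm(k_j), \tag{23}
$$
and let $E_v$ be its product (13).

Then $E_v\operatorname{diag}(\beta^\pm,\Theta^\pm)$ has the form (13). Its kernels are spanned by $e_0$ for the indices on the right, by $(0,c_i)$ for those on the left, and by $(1,c_je^{\eta_j})$ for those in the group. By (A1), the modified $\mathcal F$ equals $S_v^\pm$. Since $S_v^\pm$ is exponentially small outside its interval,
$$
\Big\|S(z)-\sum_vS_v^\pm(z)\Big\|\le Ce^{-\nu|z|},\qquad \pm z\ge0 . \tag{24}
$$

For $i\ne j$, the real analytic function $\operatorname{Im}(k_i'-k_j')$ of $q(0)$ is not identically zero on the ball, as one sees by varying $k_i$ in (2). So all velocities of $S'$ are distinct for an open dense set of initial fields. Each group of $S'$ then has one wave number. Applying (24) to $S'$ and using Theorem 1(b) proves (d). ∎

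### 6.3. Shape preserving and shape changing collisions

Suppose that each $\alpha_j$ lies in a single mode $\mu_j$, and that wave numbers with equal velocity occupy different modes. Then (2) describes a collision of any number of nondegenerate solitons. By (24) and Theorem 2(c), every nearby field satisfies
$$
\Big\|q(z)-\sum_vS_v^\pm(z)\Big\|\le C\big(e^{-\nu|z|}+\varepsilon(1+|z|)\big),\qquad\pm z\ge0 .
$$
The incoming and outgoing profiles are therefore reproduced throughout $1\ll|z|\ll1/\varepsilon$.

In this case $\Theta^\pm$ is diagonal, and its entry in mode $\mu$ is the product of the $b_i$ on the left with $\mu_i=\mu$. By (22) and (23), the collision displaces $t_j$ by
$$
\Delta_j=\frac1{\kappa_j}\sum_{i:\,v_i\ne v_j}\operatorname{sgn}(v_j-v_i)\,(1+\delta_{\mu_i\mu_j})\log\left|\frac{k_j+\bar k_i}{k_j-k_i}\right| . \tag{25}
$$
For $N=2$ and two solitons these are the shifts computed in [4].

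*A nondegenerate soliton keeps all its mode intensities, up to a common translation, if and only if $\Delta_j$ is the same for all its wave numbers.* Indeed, the phases of the $c_j^\pm$ only change the phases of the modes, and a common shift of the $t_j$ is a translation. Conversely, by (A2), the modulus of mode $\mu_j$ is asymptotic as $t\to-\infty$ to a fixed multiple of $|c_j^\pm|e^{\kappa_j(t-vz)}$. A translation by $\Delta$ therefore forces $\Delta_j=\Delta$.

When only two solitons collide, all terms in (25) are nonzero and have the same sign. The zero phase shift discussed in [4] can thus hold only approximately.

Exactly shape preserving collisions nevertheless exist. Let both solitons have real parts $\kappa_1>\kappa_2$ in modes 1 and 2, and let their imaginary parts differ by $d>0$. As $d\to0$, $|\Delta_j|\sim2\kappa_j^{-1}\log(1/d)$, so $|\Delta_1|<|\Delta_2|$. As $d\to\infty$, $|\Delta_1|-|\Delta_2|\sim2(\kappa_1-\kappa_2)/d^2>0$. At some intermediate $d$ the two shifts agree, and both solitons keep their shapes.

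## 7. Stability in the generalized and coherently coupled systems

Two other models of [4] reduce to (1) by known linear changes of variables [15,16].

The generalized CNLS system has the nonlinearity $2(q^\dagger Jq)q$ with a Hermitian matrix $J$. If $J$ is positive definite, then $J^{1/2}q$ solves (1). Theorem 1 then holds in the norm $\|J^{1/2}q\|$ with the same constants.

The coherently coupled system is
$$
iq_{1,z}+q_{1,tt}+\gamma(|q_1|^2+2|q_2|^2)q_1-\gamma q_2^2\bar q_1=0,
$$
together with the equation obtained by exchanging the indices. For a constant $\gamma>0$, each of the fields $\sqrt{\gamma/2}\,(q_1\pm iq_2)$ solves (1) with $N=1$. Applying Theorem 1 to both gives uniform stability of the solutions for which both fields are solitons.

## 8. Summary and outlook

We have shown that the squared distance from a field to the set of solitons with at most $n$ wave numbers is comparable to the conserved quantity $R_n$, with constants depending only on $n$. One exact solution approximates the field to this accuracy at all propagation distances. In particular, the nondegenerate multi-solitons of the $N$-CNLS system are orbitally stable in $L^2$ and in $H^s$ for every positive integer $s$. Their multi-hump profiles persist over distances of order $1/\varepsilon$, although generic perturbations eventually separate their constituents.

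We have not determined the optimal growth of $C_n$. The proof uses $Q^\dagger=-Q$, so it does not cover the mixed CNLS or the long-wave short-wave systems of [4]. It also does not give the negative Sobolev range of [12] or the long-time asymptotics of [9].

## Appendix A. Gram determinant form of the solitons

Let $E$ be a product (13) with distinct $k_j$. Since $\det E$ has simple zeros, the kernel of $E(k_j)$ is spanned by one vector $y_j$. Take the residue of $E(k)E(-\bar k)^\dagger=I$ at $k=-\bar k_j$. It shows that the rows of the residue of $E$ are multiples of $y_j^\dagger$, so that
$$
E=I-\sum_j\frac{x_jy_j^\dagger}{k+\bar k_j}
$$
for some vectors $x_j$. The conditions $E(k_l)y_l=0$ give
$$
E_1=YG^{-1}Y^\dagger,\qquad Y=(y_1,\dots,y_n),\qquad G_{jl}=\frac{y_j^\dagger y_l}{\bar k_j+k_l}. \tag{A1}
$$
The matrix $G$ is invertible, being the Gram matrix of the independent functions $y_je^{-k_js}$ on $s>0$.

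For a soliton, (8) and (10) give $y_j=(1,c_je^{\eta_j})$. Put
$$
\mathsf C_{jl}=\frac1{\bar k_j+k_l},\qquad \Lambda=\operatorname{diag}\frac1{b'(k_j)},\qquad \mathcal E=\operatorname{diag}e^{\eta_j},\qquad \mathbf 1=(1,\dots,1)^T .
$$
The function $1/b=1+\sum_l\Lambda_{ll}/(k-k_l)$ vanishes at $-\bar k_j$ and has derivative $-\overline{b'(k_j)}$ there. By partial fractions,
$$
\mathsf C\Lambda\mathbf 1=\mathbf 1,\qquad \mathsf C\Lambda\mathsf C^T\Lambda^\dagger=I .
$$
With $\alpha_j=c_j/b'(k_j)$ and $B$ as in (2), it follows that $\mathsf C^{-1}G=\Lambda(I+\mathsf C^T\mathcal E^\dagger B\mathcal E)\Lambda^{-1}$. Hence
$$
S=(E_1)_{10}=\alpha\,\mathcal E\,(I+\mathsf C^T\mathcal E^\dagger B\mathcal E)^{-1}\mathbf 1 . \tag{A2}
$$
Since $A=\mathcal E\mathsf C^T\mathcal E^\dagger$, this is (2).

## References

1. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); Funct. Anal. Appl. **13**, 166 (1979).
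2. S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).
3. R. Radhakrishnan, M. Lakshmanan and J. Hietarinta, Phys. Rev. E **56**, 2213 (1997).
4. S. Stalin, R. Ramakrishnan and M. Lakshmanan, *Nondegenerate bright solitons in coupled nonlinear Schrödinger systems: Recent developments on optical vector solitons*, arXiv:2106.14260.
5. N. Akhmediev, W. Królikowski and A. W. Snyder, Phys. Rev. Lett. **81**, 4632 (1998); A. A. Sukhorukov and N. N. Akhmediev, Phys. Rev. Lett. **83**, 4736 (1999).
6. Y. Guo, Y. Luo and J. Wei, *Complete classification and nondegeneracy of N-component cubic nonlinear Schrödinger system in ℝ*, arXiv:2606.16544.
7. L. Ling, D. E. Pelinovsky and H. Su, *Stability analysis of breathers for coupled nonlinear Schrödinger equations*, arXiv:2411.08787.
8. L. Ling and H. Su, *Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations*, arXiv:2510.12129.
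9. Y. Huang, L. Ling and H. Su, *Asymptotic stability of multi-solitons for coupled nonlinear Schrödinger equations via the ∂̄-method*, arXiv:2609.16480.
10. T. Mizumachi and D. Pelinovsky, *Bäcklund transformation and L²-stability of NLS solitons*, arXiv:1011.5922.
11. A. Contreras and D. Pelinovsky, J. Hyperbolic Differ. Equ. **11**, 329 (2014).
12. H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352.
13. Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987); T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).
14. M. J. Ablowitz, B. Prinari and A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems* (Cambridge University Press, 2004); Inverse Problems **20**, 1217 (2004).
15. A. Agalarov, V. Zhulego and T. Gadzhimuradov, Phys. Rev. E **91**, 042909 (2015).
16. Q-H. Park and H. J. Shin, Phys. Rev. E **59**, 2373 (1999).
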